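\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\def\dem{\noindent{\sl Proof.} }
\def\qed{\hfill$\square$\medskip}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\F{\mathbb F}
\def\M{\mathcal M}\def\O{\mathcal O}\def\G{\mathcal G}
\def\rk{\mathop{\rm rk}\nolimits}\def\Gal{\mathop{\rm Gal}\nolimits}
\def\Hom{\mathop{\rm Hom}\nolimits}
\title{Unit Classes versus Ideal Classes:\\ descent with a square root loss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
We prove descent theorems for extensions with group $(\Z/p)^s$, as $s$ grows. Norm maps compare the class group of such an extension with those of its cyclic subextensions only up to a factor $p^{s}$. If $t$ primes ramify, we reduce the loss to $p^{O(\sqrt{s\log t})}$, apart from a small number of cyclic factors. The same holds for units modulo circular units in real genus fields. The two class groups turn out to have very different shapes, and for large $s$ they are never isomorphic. The method also gives the asymptotic size of Leopoldt's unit index for all real abelian fields whose exponent and conductor are not too large compared with the degree.
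\end{abstract}

\section{Introduction}

Let $p$ be a prime ($p=2$ is allowed). A real abelian field $K$ has two class groups: the $p$-part $X_K$ of its ideal class group, and the $p$-part $B_K$ of its group of units modulo circular units. Sinnott's formula \cite{Si} relates their orders. Belliard \cite{Be} showed directly that, along a cyclotomic $\Z_p$-extension, unit classes descend as well as ideal classes do, and he raised the possibility of using such ideas in other settings. These results concern orders. Behind them lies the older question of how the two groups compare as groups.

We study descent, and this question, when it is the rank of the Galois group that grows. Let $K/F$ be an extension of number fields with group $G\cong(\Z/p)^s$ and degree $N=p^s$, ramified at $t\ge2$ finite primes. Let $k$ run over the subextensions of degree $p$, and put $X'_K=\bigoplus_kX_k$. If $F=\Q$ and $K$ is real, put also $B'_K=\bigoplus_kB_k$. The idempotents of $\Q[G]$ have denominator $p^s$, so the usual comparison of $X_K$ with $X'_K$ says nothing about cyclic factors of order below $p^s$. When $t=s$ this range contains everything that genus theory produces.

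For finitely generated $\Z_p$-modules write $M\approx M'$ if, for all $j\geq0$,
$$\rk p^{j+\delta}M\le \rk p^jM'+\eta\qquad\text{and}\qquad \rk p^{j+\delta}M'\le \rk p^jM+\eta,$$
where
\begin{equation}\label{par}
\delta=O\big(\sqrt{s\log t}\big),\qquad \eta=O(N/t^{6}).
\end{equation}
Our descent theorems are
$$X_K\approx X'_K\qquad\text{and}\qquad B_K\approx B'_K .$$
The first (theorem \ref{ideal}) holds for every $K/F$. The second (theorem \ref{unit}) holds for \emph{genus fields}, by which we mean the composita of $s$ cyclic fields of degree $p$ with distinct prime conductors $q_i\equiv1\pmod{2p}$. Its proof uses neither the Main Conjecture nor an index formula.

For genus fields we obtain the following picture (theorem \ref{shape}).
\begin{itemize}
\item $B_K$ has about $N$ cyclic factors, almost all of order at least $p^{s/p-o(s)}$. Thus nearly all circular units in a suitable basis are very high powers.
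\item $X_K$ has $\gg N\sqrt s$ cyclic factors. For most values of the power residue symbols of the $q_i$, almost all of these have order $p^{o(s)}$.
\end{itemize}
The lower bound for the rank holds for every real field with group $(\Z/p)^s$. Hence for $s>225p^2$ the ideal class group is not isomorphic to any subquotient of the units, whichever definition of special units one prefers.

The same method applies to arbitrary abelian groups. Leopoldt's class number formula \cite{Le}, which generalizes Kuroda's \cite{Ku}, involves the index $Q_K$ of the relative units of the cyclic subfields in the full unit group. For every real abelian field of degree $N>1$, exponent $e$ and conductor $m$ we prove (theorem \ref{index})
$$\log Q_K=\tfrac12N\log N+O\big(N\sqrt{\log N\,\log e\,\log\log m}\big).$$

The descent theorems and this estimate rest on one fact. The elementary divisors of $\Z_p[G]$ in its maximal order are distributed like a sum of $s$ independent random variables. The group ring is therefore nearly a scalar multiple of the maximal order, and scalars do not affect quotients.

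As for earlier work, Cornell \cite{Co} obtained lower bounds of order $N$ for the rank of $X_K$ in genus fields; see \cite{Lem,MSW} for related constructions. For $p=2$, Koymans and Pagano \cite{KP} gave a sharp upper bound of order $tN$. Ku\v cera \cite{Kuc} studied circular units and their square roots in multiquadratic fields, and the basis in \S\ref{circ} is of the kind he uses. The middle coefficient which appears in \S\ref{ranks} has a precedent in Lackenaby's work \cite{La} on the homology of elementary abelian covers. Our results do not bear on Greenberg's conjecture, and we do not know whether the error terms are best possible.

The following notation is used throughout.
\begin{itemize}
\item[] $\rk M$ is the least number of generators of a module $M$ over $\Z_p$, or over a larger discrete valuation ring. Valuations satisfy $v(p)=1$.
\item[] If $L'\subset L$ are lattices of the same rank $n$, the \emph{exponents} of $L/L'$ are the valuations of its $n$ elementary divisors.
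\item[] $U_K$ is the unit group, $E_K=U_K/\{\pm1\}$, and $h_K$ is the class number.
\item[] $\sigma=\lfloor s/2\rfloor$.
\item[] Implied constants depend at most on $p$ and $F$.
\end{itemize}

\section{Consequences of Hoeffding's inequality}

For finitely generated $\Z_p$-submodules $L,L'$ of a $\Q_p$-vector space put
$$\rho(L,L')=\rk\,(L+L')/L'.$$
Over a discrete valuation ring, passing to a submodule does not increase $\rk$. So $\rho(L,L')$ is the least $r$ such that $L\subset L'+\Sigma$ for some $\Sigma$ with $r$ generators. It follows that $\rho$ satisfies the triangle inequality, is subadditive in $L$, and does not increase when a linear map is applied to both arguments. It is unchanged by extension of scalars. If $L/L'$ has exponents $e_i$, then
\begin{equation}\label{count}
\rho(p^jL,L')=\#\{i:e_i>j\},\qquad \rho(L',p^jL)=\#\{i:e_i<j\}.
\end{equation}
Write $L\sim L'$ if $\rho(p^\delta L,L')\le\eta$ and $\rho(p^\delta L',L)\le\eta$, with $\delta,\eta$ as in (\ref{par}). Both $\sim$ and $\approx$ may be chained a bounded number of times.

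\begin{lem}\label{cancel}
Let $L_2\subset L_1$ and $L_2'\subset L_1'$. If $L_i\sim p^nL_i'$ for $i=1,2$, with the same $n\in\Z$, then $L_1/L_2\approx L_1'/L_2'$.
\end{lem}
\dem After scaling both $L_i'$ we may take $n=0$. Then
$$\rho(p^{j+2\delta}L_1,L_2)\le\rho(p^{j+2\delta}L_1,p^{j+\delta}L_1')+\rho(p^{j+\delta}L_1',p^\delta L_2')+\rho(p^\delta L_2',L_2).$$
This reads $\rk p^{j+2\delta}(L_1/L_2)\le\rk p^j(L_1'/L_2')+2\eta$. The other inequality is symmetric.\qed

Let $P$ be a non-trivial abelian group of order $p^\alpha$ and exponent $p^a$. Let $R=\Z_p[P]$, and let $\M$ be the maximal order of $\Q_p[P]$. For $u\ge0$ put $\epsilon(u)=\exp(-2u^2/a\alpha)$.

\begin{lem}\label{ring}
The exponents of $\M/R$ have mean at most $\alpha/2$. At most $\epsilon(u)|P|$ of them exceed $\alpha/2+u$, and at most $\epsilon(u)|P|$ are less than $\alpha/2-a-u$.
\end{lem}
\dem Let $\O=\Z_p[\mu_{p^a}]$ and embed $\O[P]$ in $\O^{\widehat P}$ by the characters. First let $P$ be cyclic of order $p^b$, and let $\zeta$ be a root of unity of that order. The polynomials $f_i(X)=\prod_{0\le j<i}(X-\zeta^j)$, for $0\le i<p^b$, give a basis of $\O[P]$. We have
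$$f_i(\zeta^n)=f_i(\zeta^i)\binom ni_{\!\zeta},$$
and the Gaussian binomial coefficients form an integral unitriangular matrix. So the exponents of $\O^{\widehat P}/\O[P]$ are the numbers $w(i)=\sum_{j=1}^iv(1-\zeta^j)$. Since $w(i)+w(p^b-1-i)=b$, they lie in $[0,b]$ and have mean $b/2$.

For $P=\prod\Z/p^{a_i}$ take tensor products. The exponents are then distributed as a sum of independent variables with values in $[0,a_i]$, and this sum has mean $\alpha/2$. As $\sum a_i^2\le a\alpha$, Hoeffding's inequality \cite{Ho} bounds each of the two tails at distance $u$ by $\epsilon(u)$.

Each factor of $\M$ is a quotient of the group ring of a cyclic group of order at most $p^a$. Hence $p^a\O^{\widehat P}\subset\M\otimes\O\subset\O^{\widehat P}$. Replacing $\O^{\widehat P}$ by $\M\otimes\O$ thus lowers each of the ordered exponents by an amount between $0$ and $a$.\qed

Let $W$ be the ring of Witt vectors of $\overline\F_p$. We keep the letters $R,\M$ after extending scalars to $W$.

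\begin{prop}\label{few}
Let $L$ be a $W[P]$-lattice with $d$ generators, such that $L[1/p]$ is free of rank one over $W[1/p][P]$.
\begin{enumerate}
\item At most $(d+1)\epsilon(u)|P|$ exponents of $\M L/L$ lie outside the interval $[\alpha/2-a-u,\ \alpha/2+u]$.
\item Their mean is $\alpha/2+O(\sqrt{a\alpha\log 2d})$, with an absolute constant.
\end{enumerate}
\end{prop}
\dem The ring $\M$ is a finite product of discrete valuation rings, so $\M L$ is free of rank one. Since the residue field of $W$ is infinite, some $W$-linear combination of the generators $x_1,\dots,x_d$ of $L$ generates $\M L$. We may therefore assume $R\subset L\subset\M$. Then the ordered exponents of $\M/L$ are at most those of $\M/R$. In the other direction,
$$\rho(L,p^j\M)\le\sum_i\rho(Rx_i,p^j\M x_i)\le d\,\rho(R,p^j\M).$$
By (\ref{count}) and lemma \ref{ring} this gives 1. It also shows that the mean lies between $\alpha/2$ and $\alpha/2-a-\int_0^\infty\min(1,d\epsilon(u))\,du$. Since $a\le\sqrt{a\alpha}$, we get 2.\qed

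For $P=(\Z/p)^s$ we always take $u=2\sqrt{s\log t}$, so that $\epsilon(u)=t^{-8}$.

\section{Ideal classes: the formal part of descent}

In this section $R=\Z_p[G]$ with $G=\Gal(K/F)\cong(\Z/p)^s$.

\begin{prop}\label{formal}
If an $R$-module $Y$ has a presentation with $O(t^2)$ generators and relations, then $Y\approx Y\otimes_R\M$.
\end{prop}
\dem Write $Y=R^d/\phi(R^b)$, so that $Y\otimes\M=\M^d/\phi(\M^b)$. By lemma \ref{ring}, $R\sim p^\sigma\M$ with $\eta=N/t^8$. Hence $R^d\sim p^\sigma\M^d$ and $\phi(R^b)\sim p^\sigma\phi(\M^b)$. Now apply lemma \ref{cancel}.\qed

\begin{theo}\label{ideal}
For every extension $K/F$ with group $(\Z/p)^s$, ramified at $t\ge2$ finite primes, we have $X_K\approx X'_K$.
\end{theo}
\dem Let $\widetilde K$ be the maximal everywhere unramified pro-$p$-extension of $K$, and let $\G=\Gal(\widetilde K/F)$. Let $S$ consist of the ramified places and those above $p\infty$. The Galois group of the maximal $S$-ramified pro-$p$-extension of $F$ has $O(t)$ generators and relations (\cite{NSW}, \S10.7). We obtain $\G$ from it by killing the inertia groups of $K$ above $S$. At a finite $v\in S$ this replaces the local pro-$p$ group, which has $O(1)$ generators, by an abelian quotient. That takes $O(1)$ relations. An infinite place takes at most one. So $\G$ has $O(t)$ generators and relations.

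Let $I_\G$ be the augmentation ideal of $\Z_p[[\G]]$. For $F\subset L\subset K$ put $Y_L=\Z_p[\Gal(L/F)]\otimes_{\Z_p[[\G]]} I_\G$. By Fox calculus (\cite{NSW}, \S5.6), $Y_K$ has $O(t)$ generators and relations over $R$, and there are exact sequences
$$0\longrightarrow\Gal(\widetilde K/L)^{\rm ab}\longrightarrow Y_L\longrightarrow I_{\Gal(L/F)}\longrightarrow0 .$$
In particular $Y_K\cong X_K\oplus\Z_p^{N-1}$ as a $\Z_p$-module. If $\nu_k$ is the norm element of $\Gal(k/F)$, then
$$Y_K\otimes\M=\G^{\rm ab}\oplus\bigoplus_kY_k/\nu_kY_k .$$
The inertia groups of $\G$ are killed by $p$. Therefore $\G^{\rm ab}$ is killed by $p|X_F|$. So is $\nu_kY_k$, which is a quotient of the module of coinvariants $Y_F=\G^{\rm ab}$. For the same reason the kernel of $\Gal(\widetilde K/k)^{\rm ab}\to X_k$ is killed by $p$. Dividing a module by a submodule of bounded exponent changes the function $j\mapsto\rk p^jM$ by at most a bounded shift of $j$. With proposition \ref{formal} we get
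$$X_K\oplus\Z_p^{N-1}\approx Y_K\otimes\M\approx\bigoplus_kY_k\approx X'_K\oplus\Z_p^{N-1}.$$
The free summand adds $N-1$ to every rank on both sides, and may be removed.\qed

\section{From cyclic subfields to global units}

Let $K\ne\Q$ be any real abelian field, with group $G$ of order $N$ and exponent $e$, conductor $m$, and $t$ ramified primes. For each rational irreducible character $\Phi$ of $G$, let $E^\Phi$ be the intersection of $E=E_K$ with the $\Phi$-component of $E\otimes\Q$. Put
$$E^0=\bigoplus_\Phi E^\Phi,\qquad Q_K=[E:E^0].$$
The square of a unit in $E^\Phi$ is a relative unit of the cyclic field attached to $\Phi$. So $Q_K$ agrees with the classical versions of the unit index up to a factor $2^{O(N)}$, which is negligible below.

Fix $p\mid N$ and write $G=P\times\Delta$, where $P$ is the $p$-Sylow subgroup. Put $H=K^P$.

\begin{lem}\label{socle}
$\dim(E/pE)^P\le(t+1)|\Delta|+\log_2h_H+(t+2)^2$.
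\end{lem}
\dem The group $U_K/U_K^p$ embeds in $K^\times/K^{\times p}$. By Hochschild--Serre, the cokernel of $H^\times\to(K^\times/K^{\times p})^P$ embeds in $H^2(P,\mu_p(K))$. An element of $H^\times$ which maps to the class of a unit has valuation divisible by $p$ at every prime unramified in $K/H$. At most $t|\Delta|$ primes of $H$ ramify. So such elements form a subspace of $H^\times/H^{\times p}$ of dimension at most $|\Delta|+t|\Delta|+\rk X_H$. Passing from $U_K$ to $E$ adds at most $\dim H^1(P,\mu_p(K))$. The two cohomology groups vanish for odd $p$. For $p=2$ their dimensions add up to $r+r(r+1)/2$, where $r\le t+1$ is the rank of $P$.\qed

\begin{theo}\label{index}\
\begin{enumerate}
\item With an absolute implied constant,
$$\log Q_K=\tfrac12N\log N+O\big(N\sqrt{\log N\,\log e\,\log\log m}\big).$$
\item If $G\cong(\Z/p)^s$ and $t\ge2$, the error term is $O(N\sqrt{s\log t})$, and
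$$E_K\otimes\Z_p\ \sim\ p^{-\sigma}\bigoplus_kE_k\otimes\Z_p .$$
\end{enumerate}
\end{theo}
\dem By the unit theorem $(E\oplus\Z)\otimes\Q\cong\Q[G]$. Let $L=\Hom(E\oplus\Z,W)$, and decompose it as $\bigoplus_\chi L_\chi$ over the characters of $\Delta$. Each $L_\chi$ is a lattice as in proposition \ref{few}, with minimal number of generators $d_\chi\geq1$. The largest $\M$-submodule of $(E\oplus\Z)\otimes W$ is $(E^0\oplus\Z)\otimes W$, and its dual is $\M L$. Hence $(E/E^0)\otimes W$ has the same elementary divisors as $\bigoplus_\chi\M L_\chi/L_\chi$.

By duality and Nakayama's lemma, $\sum d_\chi=1+\dim(E/pE)^P$. Every ideal class of $H$ contains an ideal of norm at most $\sqrt{{\rm disc}\,H}$, so
$$h_H\le\zeta_H(2)\,{\rm disc}\,H\le(2m)^{|\Delta|}.$$
By lemma \ref{socle} the mean of the $d_\chi$ is $O(\log^2m)$. The function $\sqrt{\log2d}$ is concave, so proposition \ref{few} gives
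$$v_p(Q_K)=\tfrac12N\alpha+O\big(N\sqrt{a\alpha\log\log m}\big),\qquad \alpha=v_p(N),\ a=v_p(e).$$
Only primes dividing $N$ divide $Q_K$. Multiply by $\log p$, sum over $p$ and apply the Cauchy--Schwarz inequality. This proves 1.

In case 2 we have $H=\Q$, and $L$ has $O(t^2)$ generators. Both claims follow from proposition \ref{few} and the inclusions $2E^0\subset\bigoplus_kE_k\subset E^0$.\qed

\begin{itemize}
\item[] {\it Remark.} Leopoldt's formula has the form $h_K=(Q_K/Q_G)\prod_\Phi h_\Phi$, where the $h_\Phi$ are indices of cyclotomic units in cyclic fields. The constant $Q_G$ depends only on $G$, and $\log Q_G=\frac12N\log N+O(N\log e)$. So $\log Q_K$ is asymptotic to $\log Q_G$ whenever $\log e\,\log\log m=o(\log N)$.
\end{itemize}

\section{Descent for unit classes}\label{circ}

Now let $K$ be a genus field, with conductor $q_1\cdots q_s$, so that $t=s$. Let $\tau_i$ generate the inertia group of $q_i$. For a non-empty $T\subset\{1,\dots,s\}$, let $K_T$ be the subfield of degree $p^{|T|}$ and conductor $q_T=\prod_{i\in T}q_i$, and put
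$$c_T=N_{\Q(\zeta_{q_T})/K_T}(1-\zeta_{q_T}),\qquad \zeta_n=\exp(2\pi\sqrt{-1}/n).$$
If a character $\chi\ne1$ cuts out the field $k$ of conductor $q_T$, we write $T=T(\chi)=T(k)$ and $c_k=N_{K_T/k}\,c_T$.

We work additively in $(K^\times/\Q^\times)\otimes\Q_p$. The $c_T$ lie in the subspace $E_K\otimes\Q_p$, because $c_T$ is a unit for $|T|\ge2$ and $c_{\{i\}}^p/q_i$ is a unit. Let $D$ be the $\Z_p[G]$-module they generate, and let $D_k=\Z_p[G]c_k$. Let $C_K$ and $C_k$ be the $\Z_p$-spans of Sinnott's circular units. The distribution relations give
\begin{equation}\label{CD}
pD\subset C_K\subset D,\qquad pD_k\subset C_k\subset D_k .
\end{equation}

Let $\O=\Z_p[\zeta_p]$ and $\pi=\zeta_p-1$. With $e_\chi$ the idempotent of $\chi$, put
$$\gamma_\chi=p\,e_\chi c_k=p^{|T(\chi)|}e_\chi c_{T(\chi)},\qquad \widetilde D=\bigoplus_{\chi\neq1}\O\gamma_\chi .$$
Each $\gamma_\chi$ is non-zero, since $L(1,\chi)\ne0$. It lies in $D_k\otimes\O$, and $pc_k$ is the sum of the $\gamma_\chi$ belonging to $k$. Hence
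\begin{equation}\label{DD}
p\bigoplus_kD_k\otimes\O\ \subset\ \widetilde D\ \subset\ \bigoplus_kD_k\otimes\O .
\end{equation}
The module $D$ may need too many generators for proposition \ref{few} to be of use. However, its position can be computed exactly.

\begin{lem}\label{exact}
The exponents of $(D\otimes\O)/\widetilde D$ are the numbers $(j_1+\dots+j_s)/(p-1)$, where $(j_i)$ runs over the non-zero elements of $\{0,\dots,p-1\}^s$.
\end{lem}
\dem For $\kappa\in\{0,\dots,p-2\}^T$ put $c_{T,\kappa}=\prod_{i\in T}(\tau_i-1)^{\kappa_i}c_T$. For $i\in T$ we have
$$(1+\tau_i+\dots+\tau_i^{p-1})\,c_T=(1-{\rm Frob}_{q_i}^{-1})\,c_{T\setminus\{i\}},$$
where $c_\emptyset=0$. By induction on $|T|$, the $N-1$ elements $c_{T,\kappa}$ span $D$. Put $c'_{T,\kappa}=p^{|T|}\pi^{-\sum\kappa_i}c_{T,\kappa}$. Its coefficient on $\gamma_\chi$ is zero unless $T(\chi)\subset T$. In that case the same relations show that the coefficient is
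$$\prod_{i\in T}\Big(\frac{\chi(\tau_i)-1}{\pi}\Big)^{\kappa_i}\prod_{i\in T\setminus T(\chi)}\big(1-\chi(q_i)^{-1}\big)\ \in\O .$$
So the matrix of coefficients is integral and block triangular. The diagonal block $T(\chi)=T$ reduces modulo $\pi$ to a tensor power of the Vandermonde matrix $(n^\kappa)$, with $1\le n\le p-1$ and $0\le\kappa\le p-2$. This is invertible over $\F_p$. Thus the $c'_{T,\kappa}$ form a basis of $\widetilde D$, and the exponents are the numbers $\sum_{i\in T}(1-\kappa_i/(p-1))$. Take $j_i=p-1-\kappa_i$ for $i\in T$, and $j_i=0$ otherwise.\qed

\begin{theo}\label{unit}
For every genus field $K$ we have $B_K\approx B'_K$.
\end{theo}
\dem By Hoeffding's inequality, at most $2N/s^8$ of the exponents in lemma \ref{exact} differ from $s/2$ by more than $2\sqrt{s\log s}$. With (\ref{CD}) and (\ref{DD}) this gives $C_K\sim p^{-\sigma}\bigoplus_kC_k$. Theorem \ref{index} gives the same relation for global units, with the same power of $p$. Lemma \ref{cancel} finishes the proof.\qed

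\section{Ranks of ideal class groups}\label{ranks}

The relation $\approx$ does not see cyclic factors of small order. The next theorem shows that there are always many cyclic factors.

\begin{theo}\label{rank}
Let $K/F$ have group $G\cong(\Z/p)^s$ and be ramified at $t$ finite primes. Then
$$\rk X_K\ \ge\ N\Big(\frac{t}{5p\sqrt s}-[F:\Q]-1\Big).$$
\end{theo}
\dem A basis $g_1,\dots,g_s$ of $G$ identifies $A=\F_p[G]$ with $\F_p[x_1,\dots,x_s]/(x_1^p,\dots,x_s^p)$, where $x_i=g_i-1$. Let $J=(x_1,\dots,x_s)$. Let $b_n$ be the number of monomials of degree $n$ in $A$ which are not divisible by $x_1^{p-1}$. There are at least $N/2$ such monomials in all, and their degree has variance at most $sp^2/12$. By Chebyshev's inequality, three quarters of them have degree in a set of at most $1+2p\sqrt{s/3}\le\frac53p\sqrt s$ integers. So we can fix $n$ with
$$b_n\ge N/(5p\sqrt s).$$

Regard $M=J^{n+1}$ as a Galois module over $F$, and define local conditions $L_v\subset H^1(F_v,M)$ as follows. At infinite places $L_v=0$. At unramified finite places $L_v$ consists of the unramified classes. At a ramified finite place, with absolute inertia group $I_v$, it is the kernel of $H^1(F_v,M)\to H^1(I_v,A)$. Let $\mathcal S\subset H^1(F,M)$ be the resulting Selmer group. By Shapiro's lemma, $H^1(F,A)$ is the group of characters of $\Gal(\overline K/K)$ with values in $\F_p$, and the image of $\mathcal S$ consists of everywhere unramified characters. The kernel of $H^1(F,M)\to H^1(F,A)$ is a quotient of $(A/M)^G$. Therefore
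$$\rk X_K\ge\dim\mathcal S-\dim A/M .$$
The Greenberg--Wiles formula (\cite{NSW}, theorem 8.7.9) implies
$$\dim\mathcal S\ge\sum_v\big(\dim L_v-\dim H^0(F_v,M)\big)-\dim H^0(F,\Hom(M,\mu_p)).$$
The last dimension is at most $\dim M$. The infinite places contribute at least $-[F:\Q]N$ to the sum, and the unramified finite places contribute $0$. It remains to show that a ramified finite place $v$ contributes at least $b_n$.

By inflation and restriction, its contribution is the dimension of the Frobenius invariants in
$$\ker\big(H^1(I_v,M)\to H^1(I_v,A)\big)\cong(A/M)^{I_v}/\,{\rm im}\,A^{I_v}.$$
The whole Galois group acts trivially on $J^n/J^{n+1}$, so the image of this space consists of invariants. Neither $J$ nor $b_n$ depends on the basis of $G$, and we may choose $g_1$ in the inertia group of $v$. Then $A^{I_v}\subset x_1^{p-1}A$. The $b_n$ monomials counted above are linearly independent modulo $J^{n+1}+x_1^{p-1}A$. So the image has dimension at least $b_n$.\qed

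\begin{itemize}
\item[] {\it Remark.} The presentation used in theorem \ref{ideal} gives $\rk X_K=O(tN)$. Over $\Q$ and for large $s$, the rank is thus determined by $t$ and $N$ up to a factor $O(\sqrt{\log N})$.
\end{itemize}

\section{Two applications of descent}

The first application concerns orders. It does not follow from theorem \ref{ideal}, which gives no bound for the few exceptional factors.

\begin{theo}\label{orders}
Let $K$ be real with $\Gal(K/\Q)\cong(\Z/p)^s$ and $t\ge2$ ramified primes. Then
$$\log h_K=\sum_k\log h_k+O\big(N\sqrt{s\log t}\big).$$
\end{theo}
\dem The factorization of the zeta function gives $h_K{\rm Reg}_K=\prod_kh_k{\rm Reg}_k$. Under the logarithmic embedding into $\mathbb R^N$, the lattice $E_K$ has covolume $\sqrt N\,{\rm Reg}_K$. The lattices $E_k$ are mutually orthogonal, with covolumes $\sqrt p\,(N/p)^{(p-1)/2}{\rm Reg}_k$. Hence
$$h_K\Big/\prod_kh_k=\Big[E_K:\bigoplus_kE_k\Big]\,N^{-N/2}\,p^{O(N)},$$
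and theorem \ref{index} applies.\qed

The second application compares the two class groups. For a genus field fix surjections $\chi_j\colon(\Z/q_j)^\times\to\F_p$. We call $(\chi_j(q_i))_{i\ne j}$ the \emph{linking array} of $K$. It is symmetric when $p=2$, and in that case only symmetric arrays are counted below.

\begin{theo}\label{shape}\
\begin{enumerate}
\item Let $K$ be real with group $(\Z/p)^s$. Then $\rk X_K\ge N(\sqrt s/(5p)-2)$. If $s>225p^2$, then $X_K$ is not isomorphic, even as an abelian group, to a subquotient of $U_K$. In particular $X_K\not\cong B_K$.
\item For every genus field, all but $O(N/s^6)$ of the $N-1$ exponents of $B_K$ are at least $s/p-O(\sqrt{s\log s})$.
\item Exclude a suitable fraction, at most $s^{-1/4}$, of all linking arrays. Then, for every genus field with one of the remaining arrays, all but a proportion $O(s^{-1/4})$ of the cyclic factors of $X_K$ have order $p^{O(\sqrt{s\log s})}$.
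\end{enumerate}
\end{theo}
\dem By Kronecker--Weber, a real field with this group has $t\ge s$. The group $U_K$ has $N$ generators. So 1 follows from theorem \ref{rank}.

For 2, let $k$ have degree $p$, let $\tau$ generate its Galois group, and put $T=T(k)$. The module $E_k\otimes\Z_p$ is free of rank one over $\O$, so $B_k\cong\O/\pi^{w}$ for some $w$. By the analytic class number formula, the conjugates of $(\tau-1)c_k$ generate a subgroup of index $2^{p-1}h_k$ in $E_k$. Moreover $(\tau-1)D_k\subset C_k\subset D_k$, and $(\tau-1)D_k$ has index $p$ in $D_k$. Since $K_T/k$ is unramified, we get $w\ge v_p(h_k)-1\ge|T|-2$. So the $p-1$ exponents of $B_k$ are at least $|T|/(p-1)-3$. For a random character, $|T(\chi)|$ is binomial with mean $s(p-1)/p$. By Hoeffding's inequality, all but $N/s^8$ exponents of $B'_K$ are at least $s/p-O(\sqrt{s\log s})$. Theorem \ref{unit} transfers this to $B_K$.

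For 3, let $k$ be cut out by $\sum_{j\in T}a_j\chi_j$, with all $a_j\neq0$. Its R\'edei matrix is the endomorphism $\mathcal R$ of $\F_p^T$ given by
$$(\mathcal Ry)_i=\sum_{j\ne i}a_j\chi_j(q_i)(y_j-y_i).$$
Put $r_k=\dim\ker\mathcal R-1$. The group $X_k$ is an $\O$-module, and R\'edei's theorem and its extension to odd $p$ (see \cite{Ge}) give $\dim\pi X_k/\pi^2X_k\le r_k$. Hence $\rk pX_k\le(p-1)r_k$.

Now choose the linking array uniformly at random, and fix a non-constant vector $y$. For odd $p$ the coordinates of $\mathcal Ry$ are independent and uniform. For $p=2$ the vector $\mathcal Ry$ is uniform among those with coordinate sum zero, because the pairs $\{i,j\}$ with $y_i\neq y_j$ form a connected graph. In both cases $\mathcal Ry=0$ with probability at most $2p^{-|T|}$. So $|\ker\mathcal R|$ has mean at most $p+2$, and $r_k\le p^{r_k}-1$ has mean at most $1$. By Markov's inequality, $\sum_k(p-1)r_k\le s^{1/4}N$ outside a fraction $s^{-1/4}$ of the arrays. For the remaining arrays theorem \ref{ideal} gives $\rk p^{1+\delta}X_K=O(s^{1/4}N)$. Comparing this with 1 proves 3.\qed

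\begin{itemize}
\item[] {\it Remark.} For odd $p$ the constant $1/p$ in 2 is sharp. The computation above shows that $r_k=0$ with probability at least $1-1/(p^2-p)$. In that case $|X_k|=p^{|T|-1}$, so $w=|T|+O(1)$. Every linking array occurs, by Chebotarev's theorem. By theorem \ref{unit} there are thus genus fields for every $s$ in which a proportion at least $1-1/(p^2-p)-o(1)$ of the exponents of $B_K$ equal $s/p+O(\sqrt{s\log s})$.
\end{itemize}

\begin{thebibliography}{MSW}
\bibitem[Be]{Be} J.-R. Belliard, \emph{Global units modulo circular units: descent without Iwasawa's Main Conjecture}, arXiv preprint, 2005.
\bibitem[Co]{Co} G. Cornell, \emph{Exponential growth of the $\ell$-rank of the class group of the maximal real subfield of cyclotomic fields}, Bull. Amer. Math. Soc. \textbf{8} (1983).
\bibitem[Ge]{Ge} F. Gerth III, \emph{The $4$-class ranks of quadratic fields}, Invent. Math. \textbf{77} (1984); \emph{Densities for ranks of certain parts of $p$-class groups}, Proc. Amer. Math. Soc. \textbf{99} (1987).
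\bibitem[Ho]{Ho} W. Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963).
\bibitem[KP]{KP} P. Koymans and C. Pagano, \emph{A sharp upper bound for the $2$-torsion of class groups of multiquadratic fields}, Mathematika \textbf{68} (2022).
\bibitem[Kc]{Kuc} R. Ku\v cera, \emph{On the Stickelberger ideal and circular units of a compositum of quadratic fields}, J. Number Theory \textbf{56} (1996).
\bibitem[Ku]{Ku} S. Kuroda, \emph{\"Uber die Klassenzahlen algebraischer Zahlk\"orper}, Nagoya Math. J. \textbf{1} (1950).
\bibitem[La]{La} M. Lackenaby, \emph{Large groups, property $(\tau)$ and the homology growth of subgroups}, Math. Proc. Cambridge Philos. Soc. \textbf{146} (2009).
\bibitem[Lm]{Lem} F. Lemmermeyer, \emph{Ideal class groups of cyclotomic number fields II}, arXiv:1202.5778.
\bibitem[Le]{Le} H. W. Leopoldt, \emph{\"Uber Einheitengruppe und Klassenzahl reeller abelscher Zahlk\"orper}, Abh. Deutsch. Akad. Wiss. Berlin, 1953, no.~2.
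\bibitem[MSW]{MSW} M. Mishra, R. Schoof and L. C. Washington, \emph{Class groups of real cyclotomic fields}, arXiv:2011.07409.
\bibitem[NSW]{NSW} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of number fields}, second ed., Springer, 2008.
\bibitem[Si]{Si} W. Sinnott, \emph{On the Stickelberger ideal and the circular units of an abelian field}, Invent. Math. \textbf{62} (1980), 181--234.
\end{thebibliography}
\end{document}
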